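# One Nash blow-up desingularizes an orbit closure of translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smillie and Ygouf proved that every $\mathrm{GL}_2^+(\mathbb R)$-orbit closure in a stratum is the image of a connected real linear orbifold under a proper, equivariant, generically injective linear immersion. They also proved a companion theorem for invariant measures. We give short proofs of both theorems from the same input. The orbifold is the closure of the graph of the Gauss map, and its properties follow from one local formula.

## 1. Introduction

Let $\mathcal H$ be a stratum of translation surfaces, with singularities labelled or not. Let $\mathcal H^1$ be its area-one locus and put $G=\mathrm{GL}_2^+(\mathbb R)$. We prove Theorems 1.1 and 1.2 of Smillie and Ygouf [SY]. The terminology is recalled in §2.

**Theorem A.** *Let $\mathcal M\subset\mathcal H$ be a $G$-orbit closure. There are a connected real linear orbifold $\mathcal N$ with a $G$-action and a proper equivariant real linear immersion $f:\mathcal N\to\mathcal H$ which has image $\mathcal M$ and is injective on an open dense set.*

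**Theorem B.** *Let $\nu$ be an ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure on $\mathcal H^1$. There are a connected real equilinear orbifold $\mathcal N$ with a $G$-action that is $\mathbb R$-linear in charts, an ergodic homogeneous Lebesgue measure $\lambda$ on $\mathcal N$, and a proper equivariant real linear immersion $f:\mathcal N\to\mathcal H$ such that $\nu$ is the cone measure of $f_*\lambda$.*

### Previous work

Eskin–Mirzakhani [EM] and Eskin–Mirzakhani–Mohammadi [EMM] describe invariant measures and orbit closures on a finite manifold cover of $\mathcal H$. As [SY] points out, projecting their parametrization to $\mathcal H$ can destroy generic injectivity.

The only complete proofs of Theorems A and B that I know are in [SY], which develops the framework of [SSWY]. They proceed in four stages.

1. Local linear pieces are continued to global linear submanifolds of the marked stratum, and the maximal ones are shown to be locally finite.
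2. A theory of irreducible components is developed, using Baire category and non-divergence of the horocycle flow.
3. One maximal submanifold is divided by its stabilizer, and generic injectivity and properness are proved for the quotient.
4. Measures are treated by a second continuation argument and a disintegration theorem.

Two related constructions are known. Apisa [A, §2.1], following Lanneau–Nguyen–Wright [LNW, §2.1], separates the branches of an orbit closure using pairs (surface, maximal tangent subspace). He works on a level-three cover and specifies a neighbourhood basis by hand. His discussion does not treat the orbifold quotient, properness, connectedness or measures. In the algebraic setting, Costantini–Möller–Schwab [CMS] build normalization into the definition of a linear submanifold.

### What is new

The theorems are due to [SY]; the contribution here is the proof. We also use pairs (surface, subspace), but obtain them as a *closure* in the product of the marked stratum with a Grassmannian. This is the classical blow-up of Semple and Nash; see [N].

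The map $f$ is then proper because the Grassmannian is compact. It is generically injective because a graph projects injectively. Its domain is connected because it contains a dense orbit. The measure $\lambda$ is obtained by transporting a measure to the graph. None of the four stages above is needed, and we use neither algebraicity nor normalization.

The only deep inputs are the two local statements (I) and (II) below, which [SY] also takes from [EM, EMM]. No result proved in [SY] is used.

## 2. Definitions and input

**Strata.** Let $X$ be the stratum of marked translation surfaces on $(S,\Sigma)$. The mapping class group $\Lambda$ acts on $X$ properly discontinuously, with quotient map $\pi:X\to\mathcal H$. We write this action on the left. It commutes with that of $G$. Put
$$E=H^1(S,\Sigma;\mathbb C)=H^1(S,\Sigma;\mathbb R)\otimes\mathbb R^2,$$
where $\Lambda$ acts on the first factor and $G$ on the second. The period map $\mathrm{dev}:X\to E$ is a local homeomorphism, equivariant for both groups. A *period chart* is an open set $U$ on which $\mathrm{dev}$ is injective. We identify $U$ with $\mathrm{dev}(U)$.

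Let $\mathrm{Gr}$ be the space of complex subspaces of $E$ defined over $\mathbb R$. It is a finite disjoint union of real Grassmannians, so it is compact. The group $\Lambda$ acts on it, and each $V\in\mathrm{Gr}$ is $G$-invariant.

**Orbifolds.** A *real linear orbifold* has charts $\varphi:\Omega\to\mathcal N$, with $\Omega\subset\mathbb C^d$ open and connected, whose local groups and chart embeddings are given by matrices in $\mathrm{GL}_d(\mathbb R)$. It is *real equilinear* if these matrices have determinant $\pm1$. A *real linear immersion* is a map with local lifts that are injective complex linear maps defined over $\mathbb R$.

We use the usual quotient charts [T, §13.2]. Let $\Lambda$ act properly discontinuously on a manifold $Y$. Each $y\in Y$ has arbitrarily small connected neighbourhoods $O$ that are invariant under the finite stabilizer $\Lambda_y$ and disjoint from their other translates. These are the charts of $Y/\Lambda$. The local group is $\Lambda_y$ modulo the kernel of its action on $O$, and chart embeddings come from elements of $\Lambda$. Thus $Y/\Lambda$ is real linear whenever the coordinate changes of $Y$ and the elements of $\Lambda$ are locally given by real matrices. It is real equilinear when these have determinant $\pm1$.

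**Measures.** A *Lebesgue measure* on a real linear orbifold is a Radon measure that in each chart equals $\varphi_*(c\,\mathrm{Leb}|_\Omega)$ for some $c>0$. It suffices to check this on one atlas. Indeed, any chart is a covering map off finitely many proper complex subspaces. These are null and do not disconnect $\Omega$, and off them the density is locally constant.

A Radon measure $m$ on a $G$-space is *homogeneous of degree $\delta$* if $g_*m=(\det g)^{-\delta/2}m$ for all $g\in G$. It is *ergodic* if invariant Borel sets are null or conull. The *cone measure* of a measure $m$ on $\mathcal H$ assigns to $B\subset\mathcal H^1$ the mass $m\{tq:q\in B,\ 0<t\le1\}$.

**The input.** Fix a torsion-free subgroup $\Gamma$ of finite index in $\Lambda$, and write
$$\Lambda=\gamma_1\Gamma\sqcup\dots\sqcup\gamma_n\Gamma .$$
The classical choice consists of the classes that fix $\Sigma$ pointwise and act trivially on $H_1(S;\mathbb Z/3)$. (A finite-order element of this group is realized by a conformal automorphism, by Nielsen, and acts trivially on $H_1(S;\mathbb Z)$, by Minkowski. It has a fixed point and Lefschetz number $\chi(S)\le0$, so it is the identity.) Then $\mathcal H_\Gamma=X/\Gamma$ is a manifold, with a finite-to-one projection $p:\mathcal H_\Gamma\to\mathcal H$.

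Call a subset of $X$ or $\mathcal H_\Gamma$ *locally linear* if every point of the ambient space has a period chart in which the set is a finite, possibly empty, union of subspaces in $\mathrm{Gr}$. Call a measure *locally linear* if it is, in the same sense, locally a finite sum of Lebesgue measures on such subspaces.

**(I)** [EMM, Theorem 2.1] *Every $G$-orbit closure in $\mathcal H_\Gamma$ is locally linear.*

**(II)** [EM, Theorem 1.4] *If $\nu'$ is an ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure on $\mathcal H^1_\Gamma$, then for some $\delta>0$ the measure $m'=\int_0^\infty t_*\nu'\;\delta t^{\delta-1}dt$ is locally linear.*

Here $t$ acts by scaling. We assume no more than the forms of these theorems quoted in [SY, §3], where the radial density is also discussed.

## 3. Proof of Theorem A

Let $\mathcal M=\overline{Gq}$ with $q=\pi(x)$, and put $Z=\pi^{-1}(\mathcal M)$. Quotient maps by group actions are open, so
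$$Z=\overline{G\Lambda x}=\bigcup_{j=1}^n\gamma_j\,\overline{G\Gamma x},$$
and $\overline{G\Gamma x}$ is the preimage of an orbit closure in $\mathcal H_\Gamma$. By (I), $Z$ is a finite union of locally linear sets, so it is locally linear.

**The construction.** Call $z\in Z$ *regular* if $Z$ coincides near $z$ with a single subspace $T_z\in\mathrm{Gr}$. The set $Z^\circ$ of regular points is open in $Z$ and invariant under $G$ and $\Lambda$. The map $z\mapsto T_z$ is locally constant, with $T_{gz}=T_z$ and $T_{\gamma z}=\gamma T_z$. Define
$$Y=\overline{\{(z,T_z):z\in Z^\circ\}}\subset X\times\mathrm{Gr},\qquad \mathcal N=Y/\Lambda,\qquad f[z,V]=\pi(z).$$
The diagonal action of $\Lambda$ on $Y$ is properly discontinuous because its action on $X$ is. The action $g(z,V)=(gz,V)$ preserves $Y$ and descends to $\mathcal N$, and $f$ is equivariant.

**The local formula.** Take a period chart with $Z\cap U=U\cap(V_1\cup\dots\cup V_k)$, where each $V_i$ meets $U$ and none contains another. Let $V_i^\circ$ be the set of points of $U\cap V_i$ that lie on no other $V_j$. It is the complement in $U\cap V_i$ of finitely many proper subspaces, so it is dense there. Its points are regular, with $T_z=V_i$.

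There are no other regular points in $U$. Indeed, if $z$ is regular, then $T_z$ contains every $V_i$ through $z$. It is covered by these subspaces near $z$, so it equals one of them. Hence only one $V_i$ passes through $z$.

The graph over $U$ is therefore $\bigsqcup_i V_i^\circ\times\{V_i\}$. Taking closures gives
$$Y\cap(U\times\mathrm{Gr})=\bigsqcup_{i=1}^k\,(U\cap V_i)\times\{V_i\}.\tag{1}$$
We call these pieces *sheets*. They are open in $Y$, because the $V_i$ are distinct points of $\mathrm{Gr}$. Formula (1) also shows that $f(\mathcal N)=\mathcal M$.

**Properness.** A compact set $K\subset\mathcal H$ lies in $\pi(K')$ for some compact $K'\subset X$. Then $f^{-1}(K)$ is a closed subset of the image of the compact set $Y\cap(K'\times\mathrm{Gr})$.

**Generic injectivity.** The set $\mathcal M^\circ=\pi(Z^\circ)$ is open in $\mathcal M$. By (1), the only point of $Y$ above a regular point $z$ is $(z,T_z)$. So $f$ maps the open set $f^{-1}(\mathcal M^\circ)$ bijectively onto $\mathcal M^\circ$, with continuous equivariant inverse
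$$s:\mathcal M^\circ\to\mathcal N,\qquad s(\pi(z))=[z,T_z].$$
This open set is dense by the definition of $Y$.

**Connectedness.** The set $\mathcal M^\circ$ is nonempty, invariant and open in $\overline{Gq}$. It therefore contains the connected set $Gq$ as a dense subset. So $\mathcal M^\circ$ is connected, and so is $\mathcal N=\overline{s(\mathcal M^\circ)}$.

**Linear structure.** The function $[z,V]\mapsto\dim_{\mathbb C}V$ is locally constant on $\mathcal N$, so it is a constant $d$. On each sheet take the charts
$$(z,V_i)\mapsto A(\mathrm{dev}\,z),\qquad A:V_i\to\mathbb C^d\ \text{ an isomorphism defined over }\mathbb R.\tag{2}$$
Coordinate changes have the form $A'A^{-1}$, and $\gamma\in\Lambda$ acts as $A'\gamma A^{-1}$. These are real matrices, so $\mathcal N$ is a real linear orbifold. The map $f$ has the local lifts $A^{-1}:\mathbb C^d\to E$, so it is a real linear immersion.

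Finally, $g\in G$ acts in these charts by its standard action on $\mathbb C^d=\mathbb R^d\otimes\mathbb R^2$, followed by $A'A^{-1}$. This is $\mathbb R$-linear. ∎

## 4. Proof of Theorem B

We lift measures in the standard way (compare [SSWY, §2.2]). If $\Lambda$ acts properly discontinuously on $Y$, the lift of a Radon measure $\mu$ on $Y/\Lambda$ is
$$\widetilde\mu(B)=\int_{Y/\Lambda}\#\{\gamma\in\Lambda:\gamma y\in B\}\;d\mu([y]).\tag{3}$$
It is $\Lambda$-invariant, and its support is the preimage of the support of $\mu$. For a quotient chart $O$ around $y$, a point of $O$ is sent into $O$ exactly by the elements of $\Lambda_y$. Hence
$$\widetilde\mu|_O\ \text{ pushes forward to }\ |\Lambda_y|\cdot\mu|_{O/\Lambda_y}.\tag{4}$$
We use the same notation for lifts to $X$ from $X/\Lambda$ and from $X/\Gamma$.

**Step 1: a homogeneous measure on $\mathcal H$.** Spread $\nu$ evenly over the finite fibres of $p$. This gives an invariant probability measure on $\mathcal H^1_\Gamma$ that projects to $\nu$. Since $\nu$ is ergodic, almost every ergodic component also projects to $\nu$. Let $\nu'$ be such a component, take $\delta$ and $m'$ from (II), and put
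$$m=p_*m'=\int_0^\infty t_*\nu\;\delta t^{\delta-1}dt.$$
We have $\mathcal H=\mathbb R_{>0}\times\mathcal H^1$ and $G=\mathbb R_{>0}\times\mathrm{SL}_2(\mathbb R)$, and $m$ is the product of $\delta t^{\delta-1}dt$ with $\nu$. So $m$ is Radon, homogeneous of degree $\delta$ and ergodic, and its cone measure is $\nu$.

The support $\mathcal M$ of $m$ is an orbit closure. Indeed, for each nonempty $W$ in a countable base of $\mathcal M$, the set $GW$ is conull by ergodicity. A point lying in all these sets has dense orbit in $\mathcal M$. Apply §3 to $\mathcal M$, keeping its notation. Then $Z=\operatorname{supp}\widetilde m$.

**Step 2: the local form of $\widetilde m$.** Splitting the count in (3) into cosets gives $\widetilde m=\sum_j(\gamma_j)_*\widetilde{m'}$. By (II), every point of $X$ therefore has a period chart $U$ with
$$\widetilde m|_U=(\lambda_1+\dots+\lambda_k)|_U,$$
where the $\lambda_i$ are nonzero Lebesgue measures on distinct subspaces $V_i\in\mathrm{Gr}$ that meet $U$.

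All the $V_i$ have dimension $\delta/2$. To see this, choose a compact set $B\subset U\cap V_i$ with $\lambda_i(B)>0$ that misses every $V_j$ not containing $V_i$. For $t$ near $1$, the set $tB$ lies in $U$ and is null for every $\lambda_j$ with $j\ne i$. Since $\widetilde m$ is homogeneous of degree $\delta$,
$$t^{2\dim_{\mathbb C}V_i}\lambda_i(B)=\widetilde m(tB)=t^\delta\,\widetilde m(B)=t^\delta\lambda_i(B).$$

In particular no $V_i$ contains another. So these are the subspaces in (1), and $\lambda_i|_U$ is carried by $V_i^\circ$. Hence $\widetilde m$ is carried by $Z^\circ$, and $m$ by $\mathcal M^\circ$.

**Step 3: transport to the graph.** Put $\lambda=s_*m$. Then $f_*\lambda=m$, so $\lambda$ is Radon and the cone measure of $f_*\lambda$ is $\nu$. Since $s$ is equivariant, $\lambda$ is homogeneous and ergodic.

By (3), the lift $\widetilde\lambda$ is the image of $\widetilde m$ under the $\Lambda$-equivariant map $z\mapsto(z,T_z)$. By Step 2, its restriction to the sheet $(U\cap V_i)\times\{V_i\}$ is $\lambda_i$. By (4), $\lambda$ is a Lebesgue measure on $\mathcal N$.

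Now keep only those charts (2) in which $\widetilde\lambda$ is the standard Lebesgue measure of $\mathbb C^d$. Every sheet has such a chart, obtained by rescaling $A$. Since $\widetilde\lambda$ is $\Lambda$-invariant, the coordinate changes and the elements of $\Lambda$ are given in these charts by real matrices that preserve volume on $\mathbb C^d$. A real matrix multiplies this volume by the square of its determinant, so all these determinants are $\pm1$. Thus $\mathcal N$ is real equilinear. The remaining assertions were proved in §3. ∎

## 5. Recovering the global description

The global linear submanifolds on which [SY] builds its construction follow from ours. By (1), a connected component of $Y$ has the form $L\times\{V\}$ with $L$ open in $\mathrm{dev}^{-1}(V)$. The set $L$ is also closed, because $Y$ is closed in $X\times\mathrm{Gr}$. So $L$ is a connected component of $\mathrm{dev}^{-1}(V)$.

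Taking $U$ convex in (1) shows that these sets $L$ form a locally finite family. The group $\Lambda$ permutes them transitively, because $\mathcal N$ is connected. Hence $\pi^{-1}(\mathcal M)$ is the locally finite union of the translates of one linear submanifold $L$, and $\mathcal N=L/\mathrm{Stab}(L)$ is the orbifold constructed in [SY].
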